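\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\allowdisplaybreaks[3]

\begin{document}

\baselineskip=18pt

\begin{center}
{\Large\bf All $q$-oscillators with Commuting Coordinates\\[4pt] from Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Each tree with couplings on its edges defines an exactly solvable difference Hamiltonian, which carries one $q$-oscillator at every vertex. A single vertex gives the $q$-Hermite oscillator of Odake and Sasaki. We prove the converse: apart from constants, every bounded irreducible family of $N$ $q$-oscillators ($0<q<1$) whose coordinates commute at every common phase is obtained from such a tree. The family is fixed up to unitary equivalence by its groundstate correlation matrix, and the possible matrices are characterized by a four-point condition. Thus the algebra determines the Hamiltonian, for any number of coupled oscillators.
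\end{abstract}

PACS : 03.65.-w, 03.65.Fd, 02.30.Ik, 02.30.Gp, 02.30.Tb, 02.20.Uw

\section{Introduction}
\label{intro}

In this paper, the ways of coupling $N$ $q$-oscillators while keeping their coordinates commutative are determined completely, and each of them is derived from an explicit Hamiltonian. The parameter range is $0<q<1$ throughout.

For one degree of freedom, Odake and Sasaki \cite{os} obtained the $q$-oscillator from the Hamiltonian of the continuous $q$-Hermite polynomial. There the coordinate $2\cos x$ splits into a part $a$ that lowers the level and a part $a^\dagger$ that raises it. Suppose now that $N$ commuting coordinates split in this way, $\eta_j=a_j+a_j^\dagger$, under one Hamiltonian. Sorting the terms of $[\eta_j,\eta_k]=0$ by the change of the level, we obtain the algebra
\begin{align}
 &a_ja_j^\dagger-q\,a_j^\dagger a_j=1-q,\label{alg1}\\
 &[a_j,a_k]=0,\qquad [a_j,a_k^\dagger]=[a_k,a_j^\dagger]
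 \qquad(j,k=1,\ldots,N).\label{alg2}
\end{align}
Equivalently, \eqref{alg2} says that the $N$ operators $e^{-i\theta}a_j+e^{i\theta}a_j^\dagger$ commute for each phase $\theta$. The mixed commutators $[a_j,a_k^\dagger]$ are unknown operators. In this respect the algebra differs from the usual multi-mode deformations \cite{pw,bs}, which prescribe a normal ordering rule and whose coordinates do not commute. Solutions are known for two oscillators, as the chord algebra of the double-scaled SYK model \cite{ls,hvx}, and for chains, through multivariable Askey-Wilson polynomials \cite{gr,iliev,groen}.

Our main result is a theorem of Stone-von Neumann type for \eqref{alg1}--\eqref{alg2} with arbitrary $N$. It lists all bounded irreducible representations, and it assumes no Hamiltonian, no vacuum vector and no realization by difference operators. The oscillators turn out to sit on the vertices of a tree. The branch points of the tree are further $q$-oscillators, which need not belong to the given family but are generated by it.

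The plan is the following. The Hamiltonian of a tree, its eigenfunctions and its two sets of $q$-oscillators are given in \S\ref{ham}--\S\ref{heis}. The classification is stated in \S\ref{class} and proved in \S\ref{decomp}--\S\ref{recon}. The $q\to1$ limit is examined in \S\ref{limit}. The last section relates the results to earlier work.

\section{Hamiltonian for a tree}
\label{ham}

Take a tree with vertices $v=1,\ldots,d$ and a coupling $-1<r_e<1$ on each edge $e$. An edge with $r_e=0$ has no effect, so forests are included. Each vertex carries a variable $x_v\in[0,\pi]$, with $z_v\eqdef e^{ix_v}$ and $\eta_v\eqdef2\cos x_v$. The potential function and the groundstate wavefunction are
\begin{equation}
 \mathcal V(z)\eqdef\frac{\prod_{e=\{v,w\}}(1-r_ez_vz_w)}{\prod_v(1-z_v^2)},\qquad
 \phi_0(x)^2\eqdef\frac{\prod_v(z_v^{\pm2};q)_\infty}
 {\prod_{e=\{v,w\}}(r_ez_v^{\pm1}z_w^{\pm1};q)_\infty}.
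 \label{V}
\end{equation}
Here $(a;q)_n\eqdef\prod_{l=0}^{n-1}(1-aq^l)$, and a product over all choices of the signs is understood. For a Laurent monomial $f(z)$ we define a difference operator on the functions $\phi_0P$, where $P$ is a polynomial in $\eta_1,\ldots,\eta_d$, by
\begin{equation}
 \mathcal D[f]\,\phi_0P\eqdef\phi_0\sum_{\sigma\in\{\pm1\}^d}
 f(z^\sigma)\,\mathcal V(z^\sigma)\,P(q^{\sigma/2}z),
 \label{D}
\end{equation}
with $(z^\sigma)_v=z_v^{\sigma_v}$ and $(q^{\sigma/2}z)_v=q^{\sigma_v/2}z_v$. The Hamiltonian and the first set of oscillators are
\begin{equation}
 \mathcal H\eqdef\mathcal K^2-1,\quad \mathcal K\eqdef\mathcal D[1],\qquad
 \mathcal A_v\eqdef\mathcal D[z_v],\quad
 \mathcal A_v^\dagger\eqdef q^{-1/2}\mathcal D[z_v^{-1}].
 \label{H}
\end{equation}
For $d=1$ these are the operators $\mathcal H,\mathcal A,\mathcal A^\dagger$ of \cite{os}. The next two sections show that they preserve the above domain, that $\mathcal H$ is essentially self-adjoint in $L^2([0,\pi]^d)$, and that $\mathcal A_v^\dagger$ is conjugate to $\mathcal A_v$.

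\section{The eigenpolynomials}
\label{poly}

Choose any vertex as the root and call it $1$. Number the others so that the neighbour $p(v)$ of $v$ towards the root satisfies $p(v)<v$. Let $r_v$ be the coupling between $v$ and $p(v)$, and put $r_1=0$.

We use three standard formulas for the Al-Salam-Chihara polynomials \cite[\S14.8]{kls}:
\begin{align}
 &\sum_{n=0}^\infty\frac{Q_n(z;\alpha,\beta)}{(q;q)_n}t^n
 =\frac{(\alpha t;q)_\infty(\beta t;q)_\infty}{(tz^{\pm1};q)_\infty},\label{gen}\\
 &(z+z^{-1})Q_n=Q_{n+1}+(\alpha+\beta)q^nQ_n
 +(1-q^n)(1-\alpha\beta q^{n-1})Q_{n-1},\label{rec}\\
 &\int_0^\pi\frac{(z^{\pm2};q)_\infty\,Q_nQ_m\,dx}
 {(\alpha z^{\pm1};q)_\infty(\beta z^{\pm1};q)_\infty}
 =\frac{2\pi\,\delta_{nm}}{(q^{n+1};q)_\infty(\alpha\beta q^n;q)_\infty}.\label{orth}
\end{align}
The last one holds for $\beta=\alpha^*$, $|\alpha|<1$. For $\mathbf n\in\mathbb Z_{\ge0}^d$ put $|\mathbf n|=\sum_vn_v$ and
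\begin{equation}
 \phi_{\mathbf n}\eqdef\phi_0\prod_{v=1}^d
 Q_{n_v}\bigl(z_v;\,r_vz_{p(v)},\,r_vz_{p(v)}^{-1}\bigr).
 \label{phin}
\end{equation}
The first factor is the $q$-Hermite polynomial. By \eqref{rec} the $v$-th factor is a polynomial in $\eta_v$ and $\eta_{p(v)}$, monic of degree $n_v$ in $\eta_v$. Hence the products form a basis of all polynomials, and the $\phi_{\mathbf n}$ are complete. Since $\alpha\beta=r_v^2$ does not depend on $z_{p(v)}$, we can integrate over $x_d,\ldots,x_1$ in turn by \eqref{orth}:
\begin{equation}
 (\phi_{\mathbf n},\phi_{\mathbf m})=\delta_{\mathbf{nm}}\,(\phi_0,\phi_0)
 \prod_v(q;q)_{n_v}(r_v^2;q)_{n_v}.
 \label{norm}
\end{equation}

The eigenvalue equation follows from the identity
\begin{equation}
 \sum_{\sigma=\pm1}\frac{1-\alpha z^\sigma}{1-z^{2\sigma}}\,
 Q_n(q^{\sigma/2}z;q^{1/2}\alpha,q^{-1/2}\beta)=q^{-n/2}Q_n(z;\alpha,\beta).
 \label{contig}
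\end{equation}
To prove it, note that the shifts on the left, together with $t\to q^{1/2}t$, multiply \eqref{gen} by $(1-tz^\sigma)/(1-\alpha t)$, and that
\[
 \sum_{\sigma=\pm1}\frac{(1-\alpha z^\sigma)(1-tz^\sigma)}{1-z^{2\sigma}}=1-\alpha t.
\]
In $\mathcal K\phi_{\mathbf n}$ the sum over $\sigma_d$ is \eqref{contig} with $\alpha=r_dz_p^{\sigma_p}$, $\beta=r_dz_p^{-\sigma_p}$ and $p=p(d)$. Its value is $q^{-n_d/2}$ times the unshifted last factor of \eqref{phin}, whatever $\sigma_p$ is. What remains is the same sum for the tree without the vertex $d$. By induction
\begin{equation}
 \mathcal K\phi_{\mathbf n}=q^{-|\mathbf n|/2}\phi_{\mathbf n},\qquad
 \mathcal H\phi_{\mathbf n}=(q^{-|\mathbf n|}-1)\phi_{\mathbf n}.
 \label{spec}
\end{equation}
Both operators have a complete orthogonal set of eigenfunctions with real eigenvalues, so they are essentially self-adjoint.

\section{Heisenberg operator solutions}
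\label{heis}

We call two bounded operators $(R,E)$ a {\em ladder pair\/} if
\begin{equation}
 R=R^\dagger,\qquad RE=qER,\qquad E^\dagger E-qEE^\dagger=(1-q)(1-R^2).
 \label{ladder}
\end{equation}
Let $a$ satisfy \eqref{alg1}, let $R=R^\dagger$ and $E$ commute with $a$ and $a^\dagger$, and put $a'=Ra+E^\dagger$. Then
\begin{align}
 a'a'^\dagger-qa'^\dagger a'&=(1-q)R^2+E^\dagger E-qEE^\dagger\nonumber\\
 &\quad+(RE-qER)\,a+(E^\dagger R-qRE^\dagger)\,a^\dagger.
 \label{step}
\end{align}
Thus a ladder pair turns one $q$-oscillator into another.

Let $\mathsf R_v$ multiply $\phi_{\mathbf n}$ by $r_vq^{n_v}$, and let $\mathsf E_v$ raise $n_v$ by one. By \eqref{norm}, $\mathsf E_v^\dagger$ lowers $n_v$ with the coefficient $(1-q^{n_v})(1-r_v^2q^{n_v-1})$. These are $d$ mutually commuting ladder pairs. The recurrence \eqref{rec} reads $\eta_v=\mathsf E_v+\mathsf E_v^\dagger+\eta_{p(v)}\mathsf R_v$, so that
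\begin{equation}
 \eta_v=a_v^{(+)}+a_v^{(-)},\qquad
 a_v^{(+)}\eqdef\mathsf R_v\,a_{p(v)}^{(+)}+\mathsf E_v,\qquad
 a_v^{(-)}\eqdef a_v^{(+)\dagger},
 \label{apm}
\end{equation}
starting from $a_1^{(+)}=\mathsf E_1$. The operators $a_v^{(\pm)}$ change the level $|\mathbf n|$ by $\pm1$. They are therefore the two frequency parts of the coordinate,
\begin{equation}
 e^{it\mathcal H}\eta_v\,e^{-it\mathcal H}
 =a_v^{(+)}e^{it(q^{-1}-1)(\mathcal H+1)}+a_v^{(-)}e^{it(q-1)(\mathcal H+1)},
\end{equation}
and they do not depend on the choice of the root. (Our normalization is twice that of \cite{os}.) The $a_v^{(-)}$ satisfy \eqref{alg1} by \eqref{step}, and \eqref{alg2} because the $\eta_v$ commute.

Taking $v$ as the root, we find from \eqref{apm}
\begin{equation}
 [a_v^{(-)},a_w^{(+)}]\,\phi_{\mathbf n}=(1-q)\,r_{vw}\,q^{\sum_un_u}\phi_{\mathbf n}.
 \label{cross}
\end{equation}
Here $u$ runs over the vertices of the path from $v$ to $w$, and $r_{vw}$ is the product of the couplings along this path ($r_{vv}=1$). In particular, the groundstate expectation value of $\eta_v\eta_w$ is $(1-q)r_{vw}$.

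To identify the operators \eqref{H}, observe that \eqref{D} gives
\[
 \eta_v\mathcal K=\mathcal D[z_v]+\mathcal D[z_v^{-1}],\qquad
 \mathcal K\eta_v=q^{1/2}\mathcal D[z_v]+q^{-1/2}\mathcal D[z_v^{-1}].
\]
Comparison with $\mathcal Ka_v^{(\pm)}=q^{\mp1/2}a_v^{(\pm)}\mathcal K$ yields $\mathcal A_v=a_v^{(-)}\mathcal K$ and $\mathcal A_v^\dagger=\mathcal Ka_v^{(+)}$. Hence
\begin{equation}
 \mathcal H=\mathcal A_v^\dagger\mathcal A_v+\mathcal H_v,\qquad
 \mathcal A_v\mathcal A_v^\dagger-q^{-1}\mathcal A_v^\dagger\mathcal A_v
 =(q^{-1}-1)(\mathcal H_v+1).
 \label{first}
\end{equation}
With $v$ as the root, $\mathcal H_v$ has the eigenvalue $q^{n_v-|\mathbf n|}-1\ge0$ on $\phi_{\mathbf n}$, and it commutes with $\mathcal A_v$ and $\mathcal A_v^\dagger$. For $d=1$ it vanishes, and \eqref{first} is the factorization and the first $q$-oscillator relation of \cite{os}.

\section{Classification of coupled $q$-oscillators}
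\label{class}

A {\em marked tree\/} is a tree as in \S\ref{ham}, together with a vertex $v(j)$ and a sign $\epsilon_j$ for each $j=1,\ldots,N$. It defines a representation of \eqref{alg1}--\eqref{alg2} and a correlation matrix,
\begin{equation}
 a_j=\epsilon_j\,a_{v(j)}^{(-)},\qquad
 c_{jk}\eqdef\epsilon_j\epsilon_k\,r_{v(j)v(k)}.
 \label{model}
\end{equation}
We call it {\em reduced\/} if every unmarked vertex has at least three edges with non-zero coupling. An oscillator is of {\em Fock type\/} if $1-a_j^\dagger a_j$ has no kernel.

\medskip
\noindent{\bf Theorem.} {\em Let $0<q<1$ and $N\ge1$.
\begin{enumerate}
\item[\rm(i)] In an irreducible representation of \eqref{alg1}--\eqref{alg2} by bounded operators on a Hilbert space, each $a_j$ is either a constant of modulus one or of Fock type.
\item[\rm(ii)] The irreducible representations with all $a_j$ of Fock type are, up to unitary equivalence, exactly the representations \eqref{model} of the reduced marked trees.
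\item[\rm(iii)] Two of them are equivalent if and only if their correlation matrices agree.
\item[\rm(iv)] A real symmetric matrix with $c_{jj}=1$ occurs if and only if, for all $i,j,k,l$ (not necessarily distinct), $c_{ij}c_{jk}c_{ki}\ge0$ and the minimum of
\begin{equation}
 |c_{ij}c_{kl}|,\qquad|c_{ik}c_{jl}|,\qquad|c_{il}c_{jk}|
 \label{four}
\end{equation}
is attained at least twice.
\end{enumerate}}

The constants in (i) impose no condition on the other generators, so the list is complete. Boundedness is automatic when the $a_j$ lower a level $n\ge0$: the identity $\|a_j^\dagger\psi\|^2=(1-q)\|\psi\|^2+q\|a_j\psi\|^2$ gives $\|a_j\|\le1$ by induction on $n$.

By (ii), the algebra itself forces the existence of the Hamiltonian \eqref{H} and of its non-degenerate groundstate. The Hamiltonian is also unique up to scale. Indeed, suppose that a self-adjoint $\mathcal H'+1>0$ satisfies $(\mathcal H'+1)^{it}a_j(\mathcal H'+1)^{-it}=q^{it}a_j$. Then $(\mathcal H'+1)^{it}(\mathcal H+1)^{-it}$ is a constant by Schur's lemma, so $\mathcal H'+1$ is a multiple of $\mathcal H+1$.

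The proof occupies the next three sections. From now on we write $b_j\eqdef a_j^\dagger$ and $[A,B]_q\eqdef AB-qBA$.

\section{Decomposition with respect to one oscillator}
\label{decomp}

We first describe a ladder pair in which $R$ has pure point spectrum and no kernel. If $E^\dagger\varphi=0$ and $R\varphi=\rho\varphi$, then \eqref{ladder} gives
\begin{equation}
 E^\dagger E^n\varphi=(1-q^n)(1-\rho^2q^{n-1})E^{n-1}\varphi.
 \label{string}
\end{equation}
We call $\varphi,E\varphi,\ldots$ a {\em string}. The $\rho$-eigenspace of $R$ is the orthogonal sum of its intersection with $\ker E^\dagger$ and the closure of the image of the $q^{-1}\rho$-eigenspace under $E$. As $R$ is bounded, iterating this shows that the whole space is an orthogonal sum of strings. By \eqref{string} $|\rho|\le1$, and a string is a single vector if $\rho^2=1$ and is infinite otherwise. Consequently
\begin{equation}
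 \|E\|\le1,\qquad\ker E^2=\ker E=\ker(1-R^2),
 \label{ker}
\end{equation}
and $\|E^{n+1}\varphi\|/\|E^n\varphi\|\to1$ along every infinite string.

Now take a bounded irreducible representation. Single out a {\em reference\/} oscillator $a=a_o$, $b=b_o$, and put $\Lambda\eqdef1-ba$. Then $[a,b]=(1-q)\Lambda$ and $\Lambda b=qb\Lambda$. The structure of one bounded $q$-oscillator is well known \cite{cgp}. The norm of \eqref{alg1} gives $\|a\|=1$, so $0\le\Lambda\le1$. The operator $a^{n+1}$ maps the spectral subspace of $\Lambda$ for $(q^{n+1},q^n)$ injectively into that for $(1,q^{-1})$, which is zero. Hence the space is $(\mathcal F\otimes\ker a)\oplus\ker\Lambda$. Here $\mathcal F$ is the one-oscillator Fock space, on which $\Lambda$ has the eigenvalues $q^n$, and $b$ is unitary on $\ker\Lambda$.

For $j\ne o$ the operator $C\eqdef[a,b_j]$ is hermitian by \eqref{alg2}, and $[\Lambda,b_j]=-bC$. The Jacobi identity gives $[C,b]=(1-q)[\Lambda,b_j]$, that is,
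\begin{equation}
 Cb=qbC,\qquad aC=qCa.
 \label{C}
\end{equation}
So $C$ commutes with $\Lambda$. On $\ker\Lambda$ it is unitarily equivalent to $qC$, hence
\begin{equation}
 [a,b_j]=0\quad\text{on }\ker\Lambda.
 \label{Czero}
\end{equation}
Then $[\Lambda,b_j]=-bC$ and $[\Lambda,a_j]=Ca$ vanish on $\ker\Lambda$, which is therefore invariant. If it is the whole space, $a$ is unitary and commutes with all generators, so it is a constant. This proves (i).

From now on all oscillators are of Fock type. By \eqref{C}, $C=(1-q)\Lambda R_j$ with a bounded hermitian $R_j$ acting on the factor $\ker a$. The difference $b_j-R_jb$ commutes with $a$ and $b$. We obtain a unique decomposition
\begin{equation}
 b_j=R_j\,b+E_j,\qquad R_j,\ E_j\text{ commuting with }a,\ b.
 \label{dec}
\end{equation}
We insert it in \eqref{alg1}--\eqref{alg2} and compare the coefficients of the linearly independent operators $1,a,b,b^2$ on $\mathcal F$. The algebra is then {\em equivalent\/} to the statement that each $(R_j,E_j)$ is a ladder pair, see \eqref{step}, and that
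\begin{align}
 &[R_j,R_k]=0,\qquad[R_j,E_k]=[R_k,E_j],\label{RE}\\
 &[E_j,E_k]=0,\qquad[E_j^\dagger,E_k]=[E_k^\dagger,E_j].\label{EE}
\end{align}

Next we show that $R_j$ has pure point spectrum. By \eqref{RE}, $\Gamma=[R_j,E_k]$ obeys $R_j\Gamma=q\Gamma R_j$, so $E_kR_j+\Gamma/(1-q)$ commutes with $R_j$. Let $f$ be a real bounded Borel function with $f(q\rho)=f(\rho)$. Then $f(R_j)$ commutes with both of these operators, hence with $E_kR_j$ and $R_jE_k$. Thus $[f(R_j),E_k]$ is annihilated by $R_j$ on both sides. It equals its compression to $\ker R_j$, which is zero. By irreducibility $f(R_j)$ is a constant for every such $f$, so the spectral measure of $R_j$ sits on a single orbit $\rho q^{\mathbb Z}$.

Let $E_k^{\rho'\rho}$ be the block of $E_k$ that maps the joint eigenspace of the $R$'s with eigenvalues $\rho=(\rho_j)$ to that with eigenvalues $\rho'$. Then \eqref{RE} becomes
\begin{equation}
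 (\rho_j'-\rho_j)E_k^{\rho'\rho}=(\rho_k'-\rho_k)E_j^{\rho'\rho}.
 \label{block}
\end{equation}
A non-zero block can change $\rho_j$ only if $E_j^{\rho'\rho}\ne0$, and then $\rho_j'=q\rho_j$. By \eqref{ker}, no block leads into or out of $\ker(1-R_j^2)$, so this subspace is zero or everything. This leaves three cases:
\begin{equation}
 R_j=0;\qquad R_j=\pm1,\ E_j=0;\qquad 0<\pm R_j<1.
 \label{tri}
\end{equation}
In the first and the third case $E_j$ is injective.

Let $J$ be the set of $j\neq o$ with $R_j\ne0$. After changing the signs of some $a_j$ we may assume $R_j>0$ on $J$. An oscillator $s$ with $R_s=0$ is a {\em spectator}. For $j\in J$, its $b_s=E_s$ commutes with $R_j$ and $E_j$ by \eqref{RE}--\eqref{EE}. The two sides of $[E_j^\dagger,E_s]=[E_s^\dagger,E_j]$ multiply $\rho_j$ by $q^{-1}$ and by $q$, so both vanish. Hence spectators commute with every operator built from $a$, $R_j$, $E_j$ ($j\in J$) and their conjugates.

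A non-zero block of $E_j$ multiplies the $\rho_k$ by $q$ for $k$ in some set $S\subset J$ containing $j$, and leaves the others fixed. By \eqref{block}, $E_k^{\rho'\rho}/\rho_k$ is the same for all $k\in S$. Collecting these blocks into an operator $X_S$, we get
\begin{equation}
 E_j=\sum_{S\ni j}X_SR_j,\qquad
 R_jX_S=\begin{cases}qX_SR_j&(j\in S),\\ X_SR_j&(j\notin S).\end{cases}
 \label{XS}
\end{equation}
For $j\in S$, $X_SR_j$ consists of blocks of $E_j$ with orthogonal domains and orthogonal ranges, so $\|X_SR_j\|\le1$. The same construction applies to any subset $J'\subset J$. Its operators are the sums of the $X_S$ with a given $S\cap J'$.

The $X_S$ may be unbounded, but they are bounded on each eigenspace of $R_j$, $j\in S$. Formulas containing them are understood on finite sums of joint eigenvectors of the $R$'s, and extend by continuity where the operators are bounded. We say that two operators have different {\em weights\/} if they multiply $(\rho_j)$ by different powers of $q$. In any identity, the parts of different weights can be equated separately.

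\section{The median oscillator}
\label{median}

For two operators we write
\begin{align*}
 X\perp X'&\quad\text{if}\quad[X,X']=[X,X'^\dagger]=0,\\
 X\succ X'&\quad\text{if}\quad[X,X']_q=[X,X'^\dagger]_q=0,
\end{align*}
and we put $W(X)\eqdef(X^\dagger X-q^{-1}XX^\dagger)/(1-q)$. If $X\succ X'$, then
\begin{equation}
\begin{gathered}
 W(X+X')=W(X)+W(X'),\\
 [W(X),X']=0,\qquad XW(X')=q^2W(X')X.
\end{gathered}
 \label{W}
\end{equation}

Apply \eqref{XS} to two indices $j,k\in J$:
\[
 E_j=(U+Z)R_j,\qquad E_k=(V+Z)R_k,
\]
where $U,V,Z$ belong to the subsets $\{j\},\{k\},\{j,k\}$. In this form \eqref{RE} holds identically, and
\begin{align*}
 [E_j,E_k]&=\bigl([U,V]+[Z,V]_q-[Z,U]_q\bigr)R_jR_k,\\
 q[E_j^\dagger,E_k]&=\bigl([U^\dagger,V]+[Z^\dagger,V]_{q^{-1}}-[Z,U^\dagger]_q
 +qZ^\dagger Z-q^{-1}ZZ^\dagger\bigr)R_jR_k.
\end{align*}
Separating the weights, we see that \eqref{EE} is {\em equivalent\/} to
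\begin{equation}
 U\perp V,\qquad Z\succ U,\qquad Z\succ V.
 \label{pair}
\end{equation}
The ladder relation for $j$ reads $1+W(U+Z)=R_j^{-2}$, and similarly for $k$. Therefore
\begin{equation}
 M\eqdef1+W(Z)=R_j^{-2}-W(U)=R_k^{-2}-W(V).
 \label{M}
\end{equation}
By \eqref{W}, $M$ commutes with $U,V,R_j,R_k$, and $ZM=q^2MZ$.

The eigenvalues of $R_j$ form a decreasing geometric sequence, so we can argue by induction on its eigenspaces. We have $M\ge1$ on $\ker Z^\dagger$, and $Z$ multiplies the spectral values of $M$ by $q^{-2}$. Hence $M\ge1$ everywhere. We define the {\em median\/} $m$ of $o,j,k$ by
\begin{equation}
 R_m\eqdef M^{-1/2},\qquad E_m\eqdef ZR_m,\qquad b_m\eqdef R_mb+E_m.
 \label{med}
\end{equation}
The relations \eqref{ladder} for $(R_m,E_m)$ follow from $ZM=q^2MZ$ and $M=1+W(Z)$. They give $\|E_m\|\le1$ by the same induction. So $a_m=b_m^\dagger$ is a bounded $q$-oscillator. It satisfies \eqref{alg2} with $o$ by its form, and with $j$ and $k$ by the criterion \eqref{pair}. It is of Fock type by \eqref{Czero}, applied to $m$, because $[a_m,b]=(1-q)\Lambda R_m$ has no kernel.

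With $m$ as the reference oscillator we have
\begin{equation}
 b_j=R_j'b_m+E_j',\qquad R_j'\eqdef R_m^{-1}R_j,\quad E_j'\eqdef UR_j,
 \label{prime}
\end{equation}
and likewise for $k$ with $V$. By \eqref{M}, $(R_j',E_j')$ obeys \eqref{ladder}, which also shows that $R_j'$ is bounded. By \eqref{pair}, both $R'_j$ and $E'_j$ commute with $a_m,b_m,R_k',E_k',E_k'^\dagger$. It follows that
\[
 [a_j,b_k]=(1-q)\,R_j'R_k'\,(1-b_ma_m),\qquad R_j'R_k'=R_jR_kM.
\]
The left side has pure point spectrum, by \S\ref{decomp} with $j$ as the reference. The last factor has pure point spectrum, has no kernel, and commutes with $R_j'R_k'$. Hence $R_jR_kM$, and with it $M$, has pure point spectrum.

The heart of the proof is the following statement.

\medskip
\noindent{\em The median satisfies \eqref{alg2} with every other oscillator of the family.}
\medskip

\noindent For spectators this is already known. So take three indices $1,2,3\in J$, let $(j,k)=(2,3)$, and apply \eqref{XS} to $\{1,2,3\}$. With $Y\eqdef X_{23}$ and $T\eqdef X_{123}$ we have
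\[
 U=X_2+X_{12},\qquad V=X_3+X_{13},\qquad Z=Y+T.
\]
Separating \eqref{pair} by the weight under $R_1$ gives the following relations. They hold for every permutation of $1,2,3$.
\begin{align}
 &[X_2,X_3]=0,&&[X_2^\dagger,X_3]=-[X_{12}^\dagger,X_{13}],\label{t1}\\
 &[X_{12},X_{13}]=0,&&[X_{23},X_{12}^\dagger]_q=0,\label{t2}\\
 &[X_2^\dagger,X_{13}]=0,&&[X_2,X_{13}]=[X_3,X_{12}],\label{t3}\\
 &[X_{23},X_2]_q=[T,X_{12}]_q=0,&&[X_{23},X_2^\dagger]_q=-[T,X_{12}^\dagger]_q,\label{t4}\\
 &[T,X_2^\dagger]_q=0,&&[T,X_2]_q=-[X_{23},X_{12}]_q.\label{t5}
\end{align}
We show, by boundedness and positivity, that every bracket in the right column vanishes by itself.

\medskip
{\em First step: $R_1$ commutes with $M$.} Put $G\eqdef T^\dagger Y-q^{-1}YT^\dagger$. The part of $(1-q)M$ that does not commute with $R_1$ is $G+G^\dagger$, and \eqref{XS} gives
\begin{equation}
 [R_1,M]=q^{-1}(GR_1-R_1G^\dagger),\qquad GR_1R_2=q\,[(TR_1)^\dagger,YR_2].
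 \label{G}
\end{equation}
Since $TR_1$ and $YR_2$ are bounded and $G$ commutes with $R_2$, the operator $[R_1,M]R_2$ is bounded. From $R_1Z=(Y+qT)R_1$ and $TY=qYT$ we also obtain
\begin{equation}
 R_1Z^2-(1+q)ZR_1Z+qZ^2R_1=0.
 \label{serre}
\end{equation}

Decompose the space into strings of $(R_m,E_m)$ that consist of joint eigenvectors of $M,R_2,R_3$. By \eqref{ker} and \eqref{serre}, $R_1$ preserves the span of the one-vector strings, on which $M=1$. Now let $\varphi,\varphi'$ be members of infinite strings, with $M$-eigenvalues $\mu\ne\mu'$. We must show that $(\varphi,R_1\varphi')=0$. Put
\[
 \varphi_n=Z^n\varphi,\qquad\varphi_n'=Z^n\varphi',\qquad f_n=(\varphi_n,R_1\varphi_n').
\]
Take the matrix element of \eqref{serre} between $\varphi_{n+2}$ and $\varphi_n'$, and use $Z^\dagger\varphi_{n+1}=\|\varphi_{n+1}\|^2\|\varphi_n\|^{-2}\varphi_n$. It shows that $g_n=f_n/\|\varphi_n\|^2$ satisfies $g_{n+2}-(1+q)g_{n+1}+qg_n=0$. As $R_1$ is hermitian, the roles of $\varphi$ and $\varphi'$ can be exchanged. So there are constants with
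\begin{equation}
 f_n=(A+Bq^n)\|\varphi_n\|^2=(A'+B'q^n)\|\varphi_n'\|^2.
 \label{fn}
\end{equation}

On the other hand $(\varphi_n,[R_1,M]\varphi_n')=(\mu'-\mu)q^{-2n}f_n$, and the eigenvalue of $R_2$ on $\varphi_n'$ is proportional to $q^n$. The boundedness of $[R_1,M]R_2$ gives $|f_n|\le\text{const}\cdot q^n\|\varphi_n\|\|\varphi_n'\|$, that is,
\[
 (A+Bq^n)(A'+B'q^n)=O(q^{2n}).
\]
Suppose $f_0\ne0$. Then neither factor vanishes identically, so $A=A'=0$, and by \eqref{fn} the ratio $\|\varphi_n\|^2/\|\varphi_n'\|^2$ does not depend on $n$. But $Z=E_mM^{1/2}$ gives $\|\varphi_{n+1}\|^2/\|\varphi_n\|^2=\mu q^{-2n}(1+o(1))$, and similarly for $\varphi'$. This contradicts $\mu\ne\mu'$.

Thus $[R_1,M]=0$, and $G=0$ by the weights in \eqref{G}. Together with \eqref{t4} this gives, for all permutations,
\begin{equation}
 T\succ X_{23},\qquad X_{23}\succ X_2.
 \label{s1}
\end{equation}

\medskip
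{\em Second step: $X_{12}$ and $X_{23}$ annihilate each other.} Since $M$ commutes with $R_1$, the relation $ZM=q^2MZ$ splits into
\begin{equation}
 YM=q^2MY,\qquad TM=q^2MT.
 \label{YM}
\end{equation}
By \eqref{M} and \eqref{s1}, $W(X_{12})=R_2^{-2}-M-W(X_2)$. Moving $Y$ from the left to the right of any of these three terms produces a factor $q^2$. By \eqref{t2}, however, $YW(X_{12})=qW(X_{12})Y$. Hence $W(X_{12})Y=0$.

By \eqref{t2} the range of $Y$ is invariant under $X_{12}$ and $X_{12}^\dagger$, and on it we now have $\|X_{12}\psi\|^2=q^{-1}\|X_{12}^\dagger\psi\|^2$. If $X_{12}$ vanishes on the part of this range where $R_1=q^{-1}\rho$, then $X_{12}^\dagger$ vanishes on the part where $R_1=\rho$, and so does $X_{12}$. Starting from the largest eigenvalue of $R_1$, we conclude that
\begin{equation}
 X_{12}X_{23}=X_{12}^\dagger X_{23}=X_{23}X_{12}^\dagger=0
 \label{s2}
\end{equation}
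for all permutations. Now \eqref{t1} and \eqref{t5} give $X_2\perp X_3$ and $T\succ X_2$, again for all permutations.

\medskip
{\em Third step: $X_1\perp Y$.} By \eqref{t3} it remains to treat $\Xi\eqdef[X_1,Y]=[X_2,X_{13}]$. The second expression and the relations just found give $Y^\dagger\Xi=0$ and $X_1^\dagger\Xi=q^{-1}\Xi X_1^\dagger$. The first expression then gives
\[
 \Xi^\dagger\Xi=Y^\dagger X_1^\dagger\Xi-X_1^\dagger Y^\dagger\Xi=0,
\]
so $\Xi=0$.

\medskip
To finish, put $U'=X_1+X_{12}+X_{13}$, so that
\begin{equation}
 E_1=(U'+T)R_1,\qquad E_m=(Y+T)R_m.
 \label{1m}
\end{equation}
The three steps show that $U'\perp Y$, $T\succ U'$ and $T\succ Y$. Hence $M=1+W(Y)+W(T)$ commutes with $U'$. With \eqref{YM}, this means that $U',Y,T$ have the weights of the subsets $\{1\},\{m\},\{1,m\}$. The criterion \eqref{pair} is met for the pair $(1,m)$, and the statement is proved.

A median can therefore be adjoined to the family, which remains irreducible and of Fock type. Applying \eqref{tri} to \eqref{prime} in the enlarged family, we learn in addition that
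\begin{equation}
 \text{for every pair }j,k\in J,\quad UR_j\text{ is zero or injective}.
 \label{dich}
\end{equation}

\section{Reconstruction of the tree}
\label{recon}

Let $\mathcal L$ be the collection of the sets $S\subset J$ with $X_S\ne0$. {\em Any two members of $\mathcal L$ are nested or disjoint.} Otherwise we could pick an index $2$ in both, an index $1$ only in the first and an index $3$ only in the second. For this triple $X_{12}\ne0$ and $Y=X_{23}\ne0$. By \eqref{dich}, applied to the pair \eqref{1m} of the enlarged family, $Y$ is injective. This contradicts $YX_{12}=0$.

We now explain how to detach an oscillator. Suppose that $b_j=Rb_p+E$, where $p\neq j$ belongs to the family and $R,E$ commute with $a_k,b_k$ for all $k\ne j$. This is the decomposition \eqref{dec} with reference $p$. If $R=\pm1$, then $a_j=\pm a_p$, and $j$ is one more mark at the vertex of $p$.

Otherwise the space is a sum of infinite strings of $(R,E)$; for $R=0$ this is the Fock decomposition. Any subspace of $\ker E^\dagger$ that is invariant under $R$ and the other $a_k,b_k$ generates, under $E$, an invariant subspace of the whole family. So $R$ is a number $r$ on $\ker E^\dagger$, with $|r|<1$, and the other oscillators act irreducibly there. The whole space is the tensor product of $\ker E^\dagger$ with one string. By \eqref{string} and \eqref{apm}, if the others are described by a marked tree, then $j$ is described by a new vertex joined to that of $p$ with coupling $\pm r$.

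We prove that every representation in (ii) comes from a reduced marked tree by induction on $N$. For $N=1$ it is the Fock space, a single vertex. For $N\ge2$ there are three cases.
\begin{enumerate}
\item[(a)] $J$ is empty. All the other oscillators are spectators, and we detach $o$ with $R=0$.

\item[(b)] $J$ is not empty and every member of $\mathcal L$ has one element. Then $Z=0$ for every pair in $J$. By \eqref{pair}, any $j\in J$ can be detached with $p=o$.

\item[(c)] Otherwise take a minimal member of $\mathcal L$ among those with at least two elements, and pick two indices $2,3$ in it. Every member of $\mathcal L$ that meets $\{2,3\}$ is a singleton or contains both. So $X_{12}=X_{13}=0$ for every third index $1\in J$, which gives $E_1=(X_1+T)R_1$ and $E_2'=X_2R_2$. Since $X_1\perp X_2$ and $T\succ X_2$, the operator $E_2'$ commutes with $R_1,E_1,E_1^\dagger$. So does $R_2'=R_m^{-1}R_2$, by the weights of $X_1$ and $T$. The same holds for $E_3'$ and $R_3'$. We adjoin the median $m$ of $o,2,3$ and detach both $2$ and $3$ with $p=m$.
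\end{enumerate}
In each case $N-1$ oscillators remain, and they come from a reduced marked tree by induction. In case (c) we finally erase the auxiliary mark $m$. If its vertex is left unmarked, then $2$ and $3$ were attached to it as new vertices with non-zero couplings. It has a third such edge, towards $v(o)$, because $R_m\ne0$. So the resulting tree is reduced.

Conversely, let a projection commute with the operators \eqref{model} of a reduced marked tree. From an unmarked vertex $v$, follow non-zero edges in three different directions until marks $o,j,k$ are reached, and take $v(o)$ as the root. By \eqref{apm}, the part of $E_j$ that changes $R_k$ comes from the common part of the paths to $v(j)$ and $v(k)$, which ends at $v$. Hence, up to signs, $a_v^{(+)}=(b+Z)R$, where $R$ is the product of the $\mathsf R$'s along that common part. The ladder relation gives $R^{-2}=1+W(Z)$. So $\pm a_v^{(+)}$ is the median \eqref{med}, which is built from $a_o,a_j,a_k$ by algebraic operations and spectral calculus. The projection therefore commutes with all $a_v^{(\pm)}$. By the uniqueness of \eqref{dec} it commutes with all $\mathsf E_v$, and these act irreducibly. This completes (ii).

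By \eqref{cross}, $c_{jk}$ is the eigenvalue of largest modulus of $[a_j,a_k^\dagger]/(1-q)$, so it is a unitary invariant. For the rest of (iii) and (iv) we use the tree metric theorem \cite{buneman}, \cite[Ch.~7]{ss}. It states that a symmetric function $\delta_{jk}\geq0$ with $\delta_{jj}=0$ is the distance between the marks of a tree with positive edge lengths if and only if the maximum of
\[
 \delta_{ij}+\delta_{kl},\qquad\delta_{ik}+\delta_{jl},\qquad\delta_{il}+\delta_{jk}
\]
is always attained at least twice. It also states that the tree is unique if every unmarked vertex has degree at least three.

The reflection $x_v\to\pi-x_v$ changes the signs of $a_v^{(\pm)}$ and of the couplings at $v$. So we may take all $r_e\ge0$ and delete the edges with $r_e=0$. On each component, $\delta_{jk}=-\log|c_{jk}|$ is the distance for the edge lengths $-\log r_e$, and it determines that component. The signs $\epsilon_j$ are determined up to a common sign on each component, which is removed by reflecting all its vertices. This proves (iii).

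The conditions in (iv) are necessary, by \eqref{model} and the tree metric theorem when all $r_e\ne0$, and by continuity in general. Conversely, suppose that they hold. The case $k=l$ of \eqref{four} gives $|c_{ij}|\ge|c_{ik}c_{jk}|$. Hence $|c_{ik}|\le1$, and $c_{jk}\ne0$ is an equivalence relation. On each class the theorem supplies a reduced tree, and $c_{ij}c_{jk}c_{ki}>0$ shows that the sign of $c_{jk}$ has the form $\epsilon_j\epsilon_k$. This proves (iv).

\section{Limit to ordinary harmonic oscillators}
\label{limit}

Keep the couplings fixed and let $q\to1$. Identify the normalized $\phi_{\mathbf n}$ with the occupation number basis of $d$ independent bosons $\mathsf b_v$. By \eqref{norm}, on every basis vector
\begin{equation}
 \frac{\mathsf E_v}{\sqrt{1-q}}\to\sqrt{1-r_v^2}\;\mathsf b_v^\dagger,\qquad
 \mathsf R_v\to r_v,\qquad
 \frac{\mathcal H}{1-q}\to\sum_v\mathsf b_v^\dagger\mathsf b_v.
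\end{equation}
The operators $a_j/\sqrt{1-q}$ tend to linear combinations $\hat a_j$ of the $\mathsf b_v$ with $[\hat a_j,\hat a_k^\dagger]=c_{jk}$. The limit is the isotropic oscillator in $d$ dimensions, observed along $N$ directions with Gram matrix $c$.

For ordinary oscillators every positive semi-definite $c$ with unit diagonal is allowed, which gives $N(N-1)/2$ parameters. A reduced tree with $N\ge2$ marks has at most $2N-3$ edges. So for $N\ge4$ almost no choice of directions can be deformed, however close $q$ is to $1$. For example, put four oscillators on a ring, with correlation $s$ between neighbours and $s'$ between opposite ones, $0<s'<s$. The numbers \eqref{four} are $s^2,s'^2,s^2$, and the condition fails. Three coplanar directions at angles of $120^\circ$ already violate the sign condition.

\section{Comments and summary}
\label{comments}

Several ingredients of \S\ref{ham}--\S\ref{heis} are known for a single vertex or for a chain. For $d=1$ the results of those sections are due to Odake and Sasaki \cite{os}, and the square root $\mathcal K$ was also introduced by Atakishiyev and Klimyk \cite{ak}. The sum over signs in \eqref{D} is modelled on the operators of Rains for the Koornwinder polynomials \cite{rains}. For a chain, the polynomials \eqref{phin} are a special case of those of Gasper and Rahman \cite{gr}, whose difference equations were found by Iliev \cite{iliev}. The recursion \eqref{apm} is then a form of the coproduct construction for $U_q(su(1,1))$ of Koelink and Van der Jeugt \cite{kv} and of Groenevelt \cite{groen}. Up to normalization, the weight $\phi_0^2$ of a chain is a joint density of the $q$-Ornstein-Uhlenbeck process of Bo\.zejko, K\"ummerer and Speicher \cite{bks}. Passing from chains to trees in the construction is a short step. The main contribution of the present paper is the converse, proved in \S\ref{decomp}--\S\ref{recon}.

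For $N=2$ the relations \eqref{alg1}--\eqref{alg2} are, after rescaling, part of the chord algebra of Lin and Stanford \cite{ls}. There the mixed commutator is identified with $q^{\bar n}$, where $\bar n$ is the chord number. Their zero- and one-particle representations correspond to a single vertex and to a single edge. Van der Heijden, Verlinde and Xu \cite{hvx} found $U_q(su(1,1))$ inside that algebra, and the ladder pair in \eqref{dec} plays this role here. Two oscillators have no branch point. The median appears at $N=3$, and its compatibility with the rest of the family becomes a question at $N=4$.

Restrictions on correlations were found earlier by Bryc \cite{bryc} in a different problem, the existence of classical versions of non-commuting $q$-Gaussian variables. The recovery of a tree from a collection of nested or disjoint sets goes back to Buneman \cite{buneman}. We have not treated unbounded representations, which exist already for $N=1$ \cite{cgp}, or other ranges of $q$.

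To summarize, the derivation of the $q$-oscillator from the $q$-Hermite Hamiltonian is the one-vertex case of a correspondence that holds for all $N$ and in both directions. Every tree gives coupled $q$-oscillators through the Hamiltonian \eqref{H}. Every bounded irreducible solution of \eqref{alg1}--\eqref{alg2} of Fock type arises in this way, and its correlation matrix determines it.

\end{document}
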